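\documentclass{ws-ijmpa}
\usepackage{amsmath,amssymb}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{COLOR BOUNDS ON SHADOWING AND ANTISHADOWING IN NEUTRINO DEEP INELASTIC SCATTERING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We derive bounds, valid to all orders in Pomeron and Odderon rescattering, on the Glauber series for nuclear quark distributions. At leading twist and full coherence, Reggeons with the standard phases and signs give no antishadowing of any $q+\bar q$, for any nuclear wave function. Gluon exchange alone can give antishadowing only for five or more colors. For uncorrelated nucleons with Gaussian profiles, the $s-\bar s$ asymmetry generated in iron is at most $2.4\%$ of the strange shadowing, whatever the Odderon strength, if the strange Reggeon has intercept $1/2$ and positive residue. This asymmetry can shift $\sin^2\theta_W$ by $0.001$ only if shadowing removes about the whole strange sea. For shadowing of the usual size the shift is below $10^{-4}$.
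\end{abstract}

\keywords{Shadowing; neutrino; Odderon.}

\section{Introduction}

The value of $\sin^2\theta_W$ obtained by NuTeV from neutrino scattering on iron~\cite{NuTeV} lies $0.005$, or three standard deviations, above the standard model fit. Hadronic explanations include a strange quark asymmetry, isospin violation~\cite{DFGRS}, and different nuclear corrections for $u$ and $d$ quarks~\cite{EP,CBT}. Nuclear shadowing also remains among the unsettled corrections~\cite{EK}. Brodsky, Schmidt and Yang~\cite{BSY,Schmidt}, building on Ref.~\refcite{BL}, found in a fitted model that coherent multiple scattering modifies charged and neutral currents differently. They estimated a shift $\Delta\sin^2\theta_W\simeq0.001$, which might grow with a different strange distribution. In this paper we ask how large such effects can be once the color structure of the amplitudes is respected.

In the target rest frame the current turns into a $q\bar q$ pair which crosses several nucleons, and the phases of the Regge exchanges decide whether the interference is destructive or constructive. At leading twist the Pomeron and the Odderon act any number of times, while a Reggeon acts once~\cite{BSY}. Two leading-twist sources of antishadowing were proposed in Ref.~\refcite{BSY}: Odderon--Reggeon interference and Pomeron--pseudoscalar interference. Antishadowing from Regge phases has been pursued further in Ref.~\refcite{BLS}, and real parts have been combined with a finite coherence length in Ref.~\refcite{KP}. These calculations all depend on fitted amplitudes.

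We shall use two known properties of the Odderon. Lappi, Ramnath, Rummukainen and Weigert showed that the averaged dipole $S$-matrix lies in the polygon spanned by the center of the gauge group~\cite{LRRW}. Kovchegov and Sievert observed that the Odderon amplitude on a nucleus is governed by the gradient of its thickness~\cite{KS}. The new results are inequalities for the complete multiple scattering series. Equation~(\ref{crit}) is a sharp criterion which excludes antishadowing. Equation~(\ref{asym}) limits the induced strange asymmetry, and Eq.~(\ref{main}) turns this into a bound on $\Delta\sin^2\theta_W$ that contains no Odderon parameter.

\section{Parameterization of dipole-nucleon scattering}

We work in the Glauber framework of Refs.~\refcite{BSY} and \refcite{Schmidt}, written in impact parameter space. The nucleons are static color singlets with independent color fields, and gluon exchange does not depend on flavor or on the nucleon spin. Except in Sec.~\ref{finite}, the series is fully coherent, as in those references, and is kept to first order in Reggeon exchange.

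Let $\mathbf r$ be the transverse size of the pair and $\bxi$ the position of its midpoint relative to a nucleon. Gluon exchange is described by Wilson lines $V\in SU(3)$~\cite{HIIM}:
\begin{equation}
S(\bxi)=\tfrac13\left\langle \tr V(\bxi+\mathbf r/2)V^\dagger(\bxi-\mathbf r/2)\right\rangle
=1-P(\bxi)+iO(\bxi).
\end{equation}
The real functions $P$ and $O$ are the Pomeron and Odderon profiles. A rotation by $\pi$ gives $S(-\bxi)=S(\bxi)^*$, so $P$ is even and $O$ is odd. Charge conjugation of the pair replaces $S$ by $S^*$. With Reggeon profiles $\rho_\pm$ of charge parity $\pm$, which depend on the flavor and on the type of nucleon, we have
\begin{equation}
\Gamma_q=1-S+\rho_++\rho_-,\qquad \Gamma_{\bar q}=1-S^*+\rho_+-\rho_- .
\end{equation}
The subscript labels the distribution being measured:
\begin{equation}
xq^N(x)=\int d\mu_x\,\re\!\int d^2\xi\;\Gamma_q(\bxi).
\label{pdf}
\end{equation}
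Here $d\mu_x$ is the weight of the pair configurations~\cite{Mueller}. We use only that it is nonnegative, independent of the target, and common to $q$ and $\bar q$.

The scattering amplitude is proportional to $i\Gamma$. For intercept $1/2$ the signature factors therefore give
\begin{equation}
\rho_\pm=(1\pm i)\,g_\pm ,\qquad |g_-|\le g_+ ,
\label{regge}
\end{equation}
with real $g_\pm(\bxi)$. The inequality defines what we mean by standard signs: Reggeon exchange adds a nonnegative amount to both $q$ and $\bar q$. It is saturated by exchange degeneracy. The valence term of intercept $-1$ in Ref.~\refcite{BSY} adds the same positive real function to $\rho_+$ and $\rho_-$.

We next recall the color constraint~\cite{LRRW}. If $U\in SU(3)$ has eigenvalues $\lambda_i$, then
\begin{equation}
3+2\,\re\tr U=|1+\lambda_1+\lambda_1\lambda_2|^2\ge0 .
\end{equation}
The same holds for $\omega U$ and $\omega^2U$, where $\omega=e^{2\pi i/3}$. Hence $S$ lies in the triangle $\mathcal T$ with vertices $1,\omega,\omega^2$. Every $z\in\mathcal T$ satisfies
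\begin{equation}
\sqrt3\,|\im z|\le 1-\re z\le \tfrac32 .
\label{tri}
\end{equation}
Since its vertices form a group, $\mathcal T$ is closed under multiplication.

The constraint extends to the $q\bar qg$ state, which describes large-mass diffraction. Its $S$-matrix is the average of $[\tr X\,\tr Y-\frac13\tr XY]/8$, where $X,Y\in SU(3)$ are the quark--gluon and gluon--antiquark products of Wilson lines. In terms of their eigenvalues $X_i,Y_j$ and eigenvectors, this expression equals
\begin{equation}
\tfrac13\sum_{i,j}M_{ij}X_iY_j,\qquad
M_{ij}=\tfrac18\left(3-|\langle X_i|Y_j\rangle|^2\right).
\end{equation}
The matrix $M$ is doubly stochastic, so by Birkhoff's theorem it is a convex combination of permutation matrices. Each permutation gives the normalized trace of an $SU(3)$ matrix. Thus the $q\bar qg$ $S$-matrix also lies in $\mathcal T$.

\section{Bounds on shadowing and antishadowing from multiple scattering}

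Consider an unpolarized nucleus with nucleons at transverse positions $\bb_j$, and write $S_j=S(\bb-\bb_j)$, and similarly for the other profiles. The pair has only one color singlet state, so the $S$-matrices of successive nucleons multiply:
\begin{equation}
\Gamma_q^A(\bb)=\Big\langle 1-\prod_jS_j+\sum_i(\rho_{+i}+\rho_{-i})\Pi_i\Big\rangle,
\qquad \Pi_i=\prod_{j\ne i}S_j .
\label{glauber}
\end{equation}
The brackets now denote the average over the nuclear state. For $\bar q$ one replaces $S_j\to S_j^*$ and $\rho_-\to-\rho_-$. The distribution per nucleon, $q^A$, follows by using $\Gamma_q^A/A$ in Eq.~(\ref{pdf}). We define the shadowing deficit as $\Delta q=x(q^N-q^A)$, where $q^N$ refers to the same mixture of free protons and neutrons.

Two further terms of Ref.~\refcite{BSY} do not contribute. Pseudoscalar exchange on nucleon $i$ is linear in its spin $\boldsymbol\sigma_i$. In Eq.~(\ref{glauber}) it would give terms $\langle\sigma_i^kF\rangle$, with $F$ a function of the nucleon positions and charges. For real $F$ this operator is Hermitian and odd under time reversal, so its unpolarized expectation value vanishes. By linearity the same is true for complex $F$. This holds whatever orbital angular momentum the nucleons carry. A small real part of the Pomeron amplitude, taken to first order, adds an even function to $\im\rho_+$. It multiplies $\im\Pi_i$ and cancels under a rotation by $\pi$.

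\subsection{Arbitrary nuclear wave function}
\label{general}

We first show that for any $S_1,\dots,S_A\in\mathcal T$,
\begin{equation}
H\equiv\sum_iP_i-\Big(1-\re\prod_jS_j\Big)\;\ge\;\frac13\sum_iP_i\,(1-\re\Pi_i).
\label{key}
\end{equation}
Both sides are real affine functions of each $S_j$ separately. It is therefore enough to check the inequality when every $S_j$ is a vertex of $\mathcal T$. Let $k$ of them differ from $1$. These have $P_j=3/2$ and the others have $P_j=0$. For $k=0$ or $1$ both sides vanish. For $k\ge2$ the left side is at least $3(k-1)/2$ and the right side is at most $3k/4$. This proves Eq.~(\ref{key}).

The real part of Eq.~(\ref{glauber}) gives
\begin{align}
\Delta q+\Delta\bar q&=\frac2A\int d\mu_x\,d^2b\,\Big\langle H+\sum_i\big[\re\rho_{+i}(1-\re\Pi_i)+\im\rho_{-i}\,\im\Pi_i\big]\Big\rangle,
\label{sum}\\
\Delta q-\Delta\bar q&=\frac2A\int d\mu_x\,d^2b\,\Big\langle\sum_i\big[\re\rho_{-i}(1-\re\Pi_i)+\im\rho_{+i}\,\im\Pi_i\big]\Big\rangle .
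\label{diff}
\end{align}
Since $\Pi_i\in\mathcal T$, Eqs.~(\ref{tri}) and (\ref{key}) imply
\begin{equation}
\Delta q+\Delta\bar q\ge\frac2A\int d\mu_x\,d^2b\,\Big\langle\sum_i\Big(\frac{P_i}3+\re\rho_{+i}-\frac{|\im\rho_{-i}|}{\sqrt3}\Big)(1-\re\Pi_i)\Big\rangle .
\label{lower}
\end{equation}
We thus obtain our first result. {\it If the nucleon profiles satisfy
\begin{equation}
|\im\rho_-|\le\sqrt3\left(\re\rho_++\tfrac13P\right),
\label{crit}
\end{equation}
then $q^A+\bar q^A\le q^N+\bar q^N$ for every $A$, every nuclear wave function and every Odderon profile.} The proof applies equally to each $q\bar qg$ configuration, whose color singlet is also unique.

The Reggeons of Eq.~(\ref{regge}) satisfy this condition at any strength, and the term of intercept $-1$ only increases its right side. The series then gives no antishadowing of $F_2^\gamma$, $F_2^Z$ or $F_2^{W^+}+F_2^{W^-}$. The Odderon--Reggeon term can be constructive, as noted in Ref.~\refcite{BSY}, but the accompanying Pomeron--Reggeon term always outweighs it. A $C$-even Reggeon with negative absorptive part, the sign used in Ref.~\refcite{BLS}, evades Eq.~(\ref{crit}) by itself only where it cancels more than a third of the Pomeron.

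The constants in Eq.~(\ref{crit}) cannot be improved under our assumptions. Take $V=\omega\mathbf 1$ on a disk of radius less than $r/2$ around the nucleon and $V=\mathbf 1$ outside it, and place two nucleons at the same transverse position. If $\im\rho_-$ has the sign opposite to $O$, Eq.~(\ref{lower}) is an equality for this pair size. Any excess in Eq.~(\ref{crit}) throughout the region $S\ne1$ then produces antishadowing.

The same example shows that the number of colors matters. For $SU(N_c)$ replace $\omega$ by $e^{i\theta}$ with $\theta=2\pi/N_c$. Without Reggeons, the ratio of the nuclear to the additive cross section is
\begin{equation}
\frac{1-\cos2\theta}{2(1-\cos\theta)}=1+\cos\frac{2\pi}{N_c},
\end{equation}
which exceeds one for $N_c\ge5$. For $N_c=4$, $S$ lies in the square with vertices $i^k$~\cite{LRRW}. The values $1-\re i^k=0,1,2,1$ are subadditive under multiplication of the vertices, so the vertex argument again gives $H\ge0$. For $N_c=2$ the allowed segment $[-1,1]$ lies in this square. {\it Fully coherent gluon exchange can therefore give antishadowing if and only if $N_c\ge5$.}

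\subsection{The induced quark-antiquark asymmetry}
\label{gauss}

The last term of Eq.~(\ref{diff}) generates $s\ne\bar s$ in a nucleus even when $s=\bar s$ in the nucleon. To bound it we adopt the geometry of Refs.~\refcite{BSY} and \refcite{Schmidt}. The nucleons are uncorrelated, and the normalized nuclear thickness and nucleon profile are
\begin{equation}
t(\bb)=\frac{e^{-b^2/R^2}}{\pi R^2},\qquad \phi(\bxi)=\frac{e^{-\xi^2/2B}}{2\pi B}.
\end{equation}
Here $R^2=\frac23(1.123A^{1/3}\,\mathrm{fm})^2$ and $B=10~\mathrm{GeV}^{-2}$, although the proof requires only $R^2>3B/2$. We write
\begin{equation}
P=\frac\sigma2\,\phi,\qquad O=\frac{h}{\sqrt3}\,P,\qquad \rho_\pm=a_\pm\,\phi\,(1+h_\pm).
\end{equation}
The coefficients $a_\pm$ are complex, and $h,h_\pm$ are arbitrary real odd functions of $\bxi$ with modulus at most one. By Eq.~(\ref{tri}) this is the most general Odderon for the given $P$. The functions $h_\pm$ allow the Reggeon to couple asymmetrically to the pair. All of these quantities may depend on the pair configuration.

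Let an overline on a profile denote convolution with $t$, and put $n=A-1$. Averaging over the spectators replaces $\Pi_i$ by $\overline S^{\,n}$, whose real part is even in $\bb$ and whose imaginary part is odd. Equations (\ref{key})--(\ref{diff}) become
\begin{align}
\Delta q+\Delta\bar q&\ge2\int d\mu_x\left[\left(\tfrac16\sigma+\re a_+\right)G+\im a_-\,J_-\right],
\label{gsum}\\
\Delta q-\Delta\bar q&=2\int d\mu_x\left[\re a_-\,G+\im a_+\,J_+\right],
\label{gdiff}
\end{align}
where
\begin{equation}
G=\int d^2b\;\overline\phi\,\big(1-\re\overline S^{\,n}\big),\qquad
J_\pm=\int d^2b\;\overline{\phi h_\pm}\;\im\overline S^{\,n}.
\end{equation}
We shall prove that, at any opacity,
\begin{equation}
|J_\pm|\le\epsilon_A\,G,\qquad
\epsilon_A=\frac{4B}{\sqrt3\,\pi\,c\,R^2},\qquad c=1-\frac{B}{2(R^2-B)} .
\label{eps}
\end{equation}

Set $R_*^2=R^2+2B$ and $u=e^{-b^2/R_*^2}$. For radial integrands, $\int d^2b\,\overline\phi$ becomes $\int_0^1du$. Also $\overline P=P_0u$ with $P_0=\sigma/2\pi R_*^2$. The function $t(\bb-\bxi)\phi(\bxi)/\overline\phi(\bb)$ is a normalized Gaussian in $\bxi$, with mean $\mathbf m=2B\bb/R_*^2$ and variance $\ell^2=BR^2/R_*^2$ per component. The average of an odd function bounded by one is at most half the $L^1$ distance between this Gaussian and its reflection. That bound is
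\begin{equation}
\mathrm{erf}\Big(\frac{m}{\sqrt2\,\ell}\Big)\le\sqrt{\frac2\pi}\,\frac m\ell\equiv\eta,
\qquad \eta^2=\frac{8B}{\pi R^2}\ln\frac1u .
\end{equation}
It follows that $|\overline{\phi h_\pm}|\le\eta\,\overline\phi$ and $|\overline O|\le\eta\,\overline P/\sqrt3$.

The condition $P(0)\le3/2$ gives $P_0\le3B/R_*^2$. Together with $|\overline O|\le\overline P/\sqrt3$, this yields
\begin{equation}
|\overline S|\le1-\overline P+\frac{\overline P^{\,2}}{6(1-\overline P)}\le1-c\,\overline P .
\end{equation}
Define $f(u)=1-(1-cP_0u)^n$, so that $G\ge\int_0^1f\,du$. From $|\sin n\vartheta|\le n|\sin\vartheta|$ we have $|\im\overline S^{\,n}|\le n|\overline S|^{n-1}|\overline O|$. Therefore
\begin{equation}
|J_\pm|\le2\epsilon_A\int_0^1du\;u\ln\frac1u\;f'(u)
=2\epsilon_A\int_0^1du\,(1+\ln u)f(u).
\label{parts}
\end{equation}
Since $f$ is concave and $f(0)=0$, the ratio $f(u)/u$ is nonincreasing. The function $u(\frac12+\ln u)$ has zero integral and changes sign once, from negative to positive. Hence $\int_0^1(\frac12+\ln u)f\,du\le0$. The last integral in Eq.~(\ref{parts}) is then at most $G/2$, which proves Eq.~(\ref{eps}).

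For weak scattering, $B\ll R^2$ and $h=h_\pm=\mathrm{sign}(\mathbf r\cdot\bxi)$, all the steps become equalities apart from an azimuthal average of $\cos^2$. The constant $\epsilon_A$ is thus within a factor of two of the best possible one for large nuclei. For iron, $R^2=12.3~\mathrm{fm}^2$ and $B=0.389~\mathrm{fm}^2$ give
\begin{equation}
\epsilon_{\rm Fe}\simeq0.0237 .
\end{equation}

For strange quarks we take $a_-=0$, so that $s=\bar s$ in the nucleon as in Ref.~\refcite{BSY}. Let $\kappa>0$ be such that
\begin{equation}
|\im a_+|\le\kappa\left(\tfrac16\sigma+\re a_+\right)
\label{kappa}
\end{equation}
for the contributing configurations. For a Reggeon of intercept $0<\alpha<1$ and positive residue one may take $\kappa=\cot(\pi\alpha/2)$ at any strength. In particular $\kappa=1$ for $\alpha=1/2$. For a negative residue, such as the strange one chosen in Ref.~\refcite{BSY}, Eq.~(\ref{kappa}) has to be checked directly. Equations (\ref{gsum}), (\ref{gdiff}) and (\ref{eps}) now give our second result: {\it at every $x$ and for every Odderon profile,}
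\begin{equation}
x\,|s^A-\bar s^A|\le\epsilon_A\,\kappa\,(\Delta s+\Delta\bar s).
\label{asym}
\end{equation}
For correlated nucleons and general profiles, Eqs.~(\ref{tri}), (\ref{diff}) and (\ref{lower}) give the same inequality with $1/\sqrt3$ in place of $\epsilon_A$, provided $|\im\rho_+|\le\kappa(P/3+\re\rho_+)$.

We can also treat neutrinos and antineutrinos separately. Adding and subtracting Eqs.~(\ref{gsum}) and (\ref{gdiff}) for the Reggeons of Eq.~(\ref{regge}), we find
\begin{equation}
\Delta q,\ \Delta\bar q\ \ge\int d\mu_x\left(\tfrac16\sigma-2\epsilon_A\,\re a_+\right)G .
\end{equation}
In iron, $F_2^{W^+}$ and $F_2^{W^-}$ are therefore both shadowed as long as $\re a_+$ is less than seven times the Pomeron term $\sigma/2$.

\subsection{Finite coherence length and general densities}
\label{finite}

The factor $1/R^2$ in the asymmetry does not depend on Gaussian shapes or on full coherence. Let $n_0(\bb,z)$ be any spherical, radially nonincreasing density, normalized to one, with thickness $t$. For uncorrelated nucleons in the optical limit, the Glauber amplitude at longitudinal momentum transfer $q_L$ is~\cite{BSYP}
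\begin{equation}
\Gamma^A[\gamma]=\int dz\,\gamma(z)-\int_{z_1<z_2}\!dz_1dz_2\,\gamma(z_1)\gamma(z_2)E(z_1,z_2).
\end{equation}
Here $\gamma(z)=A\int d^2\xi\,n_0(\bb-\bxi,z)\Gamma(\bxi)$ and $E(z_1,z_2)=\exp[iq_L(z_1-z_2)-\int_{z_1}^{z_2}\gamma\,dz]$. Reggeons may now act any number of times. We keep $\rho_-=0$ and assume that the phases are bounded, $|\Gamma_{s,\bar s}|\le K\,\re\Gamma_{s,\bar s}$.

For $z<z'$, direct differentiation gives
\begin{equation}
\frac{\delta^2\Gamma^A}{\delta\gamma(z)\delta\gamma(z')}
=-E(z,z')\Big[1-\!\int_{-\infty}^z\!\!dz_1\gamma(z_1)E(z_1,z)\Big]
\Big[1-\!\int_{z'}^\infty\!\!dz_2\gamma(z_2)E(z',z_2)\Big].
\end{equation}
If $|\gamma|\le K\re\gamma$, then $|E|\le1$ and each integral has modulus at most $K$. The second derivative is thus bounded by $(1+K)^2$.

Write $\gamma_{s,\bar s}=\gamma_e+\gamma_o\mp i\gamma_O$. The part $\gamma_e$ is even in $\bb$, while $\gamma_o$ and $\gamma_O$ are odd and come from $\rho_+$ and $O$. Put $F(\lambda,\lambda')=\Gamma^A[\gamma_e+\lambda\gamma_o-i\lambda'\gamma_O]$. Symmetrizing under $\bb\to-\bb$ gives
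\begin{equation}
\int d^2b\,(\Gamma^A_s-\Gamma^A_{\bar s})
=\frac12\int d^2b\int_{-1}^1d\lambda\int_{-1}^1d\lambda'\;\partial_\lambda\partial_{\lambda'}F .
\end{equation}
The argument of $\Gamma^A$ is a convex combination of the four functions $\gamma_{s,\bar s}(\pm\bb,z)$, so it obeys the phase condition. The integrand is therefore at most $(1+K)^2\int dz|\gamma_o|\int dz|\gamma_O|$ in modulus.

The sign of $n_0(\bb-\bxi,z)-n_0(\bb+\bxi,z)$ does not depend on $z$. The $z$ integral of its modulus is then $|t(\bb-\bxi)-t(\bb+\bxi)|$, whose $L^2$ norm in $\bb$ is at most $\sqrt2\,\xi\,\|\nabla t\|_2$. The Minkowski and Cauchy--Schwarz inequalities, with Eq.~(\ref{tri}), give
\begin{equation}
x|s^A-\bar s^A|\le\frac{(1+K)^2}{\sqrt3}\,A\,\|\nabla t\|_2^2
\int d\mu_x\Big(\int d^2\xi\,\xi\,|\rho_+|\Big)\Big(\int d^2\xi\,\xi\,P\Big)
\label{grad}
\end{equation}
for every $q_L$. For nuclei of a common shape, $A\|\nabla t\|_2^2$ scales as $A^{-1/3}$. An Odderon with a nonzero forward amplitude, as assumed in Ref.~\refcite{BSY}, gives a double scattering term proportional to $A\|t\|_2^2\propto A^{1/3}$. No such volume term exists for a color dipole. The constant in Eq.~(\ref{grad}) is weaker than that in Eq.~(\ref{asym}), and the numbers below use only the latter.

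\section{Nuclear effects in the determination of $\sin^2\theta_W$}

We use the Paschos--Wolfenstein ratio~\cite{PW} and define the nuclear shift by
\begin{equation}
R_A^-=\frac{\sigma^\nu_{NC}-\sigma^{\bar\nu}_{NC}}{\sigma^\nu_{CC}-\sigma^{\bar\nu}_{CC}}
=\frac12-s_W^2-\Delta\sin^2\theta_W,
\end{equation}
where $s_W^2=\sin^2\theta_W$. We take an isoscalar target. This is the appropriate comparison with Ref.~\refcite{Schmidt}, whose series for iron is symmetric in protons and neutrons through 26-fold scattering. Then $u^A-\bar u^A=d^A-\bar d^A\equiv v$.

Let $s^-=s^A-\bar s^A$ and $Y_-=1-(1-y)^2$, and let $0\le w(x,y)\le1$ be an acceptance common to the four reactions. At leading order, with massless quarks and no charm asymmetry, the cross section differences are, up to a common factor,
\begin{align}
\sigma^\nu_{CC}-\sigma^{\bar\nu}_{CC}&=\int dx\,dy\;w\,x\,(Y_-v+s^-),\\
\sigma^\nu_{NC}-\sigma^{\bar\nu}_{NC}&=\int dx\,dy\;w\,x\,Y_-\left[\left(\tfrac12-s_W^2\right)v+\left(\tfrac14-\tfrac13s_W^2\right)s^-\right].
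\end{align}
Hence
\begin{equation}
\Delta\sin^2\theta_W=\frac{\int dx\,dy\;w\,x\,s^-\left[\frac12-s_W^2-Y_-\left(\frac14-\frac13s_W^2\right)\right]}{\int dx\,dy\;w\,x\,(Y_-v+s^-)} .
\end{equation}
For $w=1$ this is the known strange asymmetry correction~\cite{DFGRS,MRV}. The square bracket is positive for $s_W^2<3/8$, and its integral over $y$ is $\frac13(1-\frac73s_W^2)$.

Let $D_q=\int dx\,(\Delta q+\Delta\bar q)$ be the momentum fraction that flavor $q$ loses by shadowing. Let $Q_V=3\int dx\,dy\,w\,x\,Y_-v$, which is the valence momentum fraction when $w=1$. Inserting Eq.~(\ref{asym}), we arrive at
\begin{equation}
|\Delta\sin^2\theta_W|\le\left(1-\frac73s_W^2\right)
\frac{\epsilon_A\,\kappa\,D_s}{Q_V-3\,\epsilon_A\,\kappa\,D_s},
\label{main}
\end{equation}
whenever the denominator is positive. For the size of iron, with $w=1$, $s_W^2=0.223$ and $Q_V\simeq0.36$~\cite{DFGRS}, this reads
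\begin{equation}
|\Delta\sin^2\theta_W|\le0.032\,\kappa D_s\qquad(\kappa D_s\le0.05).
\end{equation}
For $\kappa=1$, a shift of $0.001$ requires $D_s>0.03$, which is comparable to the momentum of the entire strange sea. The full NuTeV deviation would require $D_s>0.15$, several times that momentum.

The result of Sec.~\ref{general} relates $D_s$ to electromagnetic shadowing. Under Eq.~(\ref{crit}) no flavor can have a negative deficit, so there are no cancellations in
\begin{equation}
D\equiv\int dx\,(F_2^{\gamma N}-F_2^{\gamma A})=\tfrac49D_u+\tfrac19D_d+\tfrac19D_s ,
\end{equation}
where only the multiple scattering correction is included. Thus $D_s\le9D$ for any strange distribution. If strange quarks lose no more momentum than a light flavor does, then $D_s\le\frac32D$.

As an illustrative input, a $10\%$ depletion of $F_2\simeq0.4$ over $x<0.05$ gives $D=2\times10^{-3}$. With $D_s\le\frac32D$ and $\kappa=1$ we obtain
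\begin{equation}
|\Delta\sin^2\theta_W|<10^{-4}.
\end{equation}
This is $2\%$ of the NuTeV deviation, compared with the $20\%$ estimated in Refs.~\refcite{BSY} and \refcite{Schmidt}. The bound rises to about $6\times10^{-4}$ if all the electromagnetic shadowing is assigned to strange quarks, or if instead the strange intercept is lowered to $0.1$.

The earlier estimate also included the charm threshold, which makes $R_A^-$ sensitive to the shape of $v$ even when $s^-=0$. For $w=1$ it multiplies the charged current difference by $1-\frac32|V_{cd}|^2\langle\chi\rangle$. Here $0\le\chi(x)\le1$ is the suppressed fraction of $d\to c$ transitions, averaged with the nonnegative weight $xv$. The nuclear change of this average is
\begin{equation}
\langle\chi\rangle_N-\langle\chi\rangle_A=\frac{\int dx\,x\,(v^N-v^A)(\chi-\langle\chi\rangle_A)}{\int dx\,x\,v^N}.
\end{equation}
Its modulus is at most $\delta_v=\int dx\,x|v^N-v^A|/\int dx\,xv^N$. With $|V_{cd}|=0.225$ the corresponding shift is below $0.025\,\delta_v$, or $2.5\times10^{-4}$ for each percent of valence momentum affected.

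These are statements about the Glauber series under the assumptions given above. They do not exclude antishadowing from a finite coherence length, from higher twist, or from medium modification of the nucleons. They also do not constrain a strange asymmetry of the free nucleon, or isovector effects associated with the neutron excess~\cite{EP,CBT}. The value $\epsilon_{\rm Fe}\simeq0.024$ refers to the $q\bar q$ state and uncorrelated nucleons. In that setting, with Reggeons of the standard signs, the difference between charged and neutral current shadowing is too small to explain the NuTeV result for any strength of the Odderon.

\end{document}
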